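\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\reg}{\mathrm{reg}}

\title{A short proof of the quotient criterion for rational ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Khalili Samani and Radeschi: a closed, simply connected $G$-manifold that shares its orbit space with a manifold of zero topological entropy is rationally elliptic. The proof covers their version for manifold submetries, under a weaker hypothesis on the fibers. It rests on an elementary lower bound for the number of geodesics normal to a submanifold.
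\end{abstract}

\maketitle

\section{Introduction}

A closed, simply connected manifold $M$ is \emph{rationally elliptic} if $\pi_j(M)\otimes\Q=0$ for all large $j$. The Bott--Grove--Halperin conjecture predicts this property in non-negative sectional curvature, and has prompted a search for other geometric hypotheses that force it. One such hypothesis is that the geodesic flow have zero topological entropy (cf.\ \cite{Pat99,PP06}). Others concern an isometric action of a compact Lie group:
\begin{itemize}
\item cohomogeneity one (Grove--Halperin \cite{GH87});
\item polarity, with flat or spherical sections (Grove--Ziller \cite{GZ12});
\item cohomogeneity two, in almost non-negative curvature (Grove--Wilking--Yeager \cite{GWY19}).
\end{itemize}
Khalili Samani and Radeschi \cite{KR23} unified these criteria in the following theorem. The purpose of this note is to simplify its proof.

\begin{maintheorem}[\cite{KR23}]\label{T:A}
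Let compact Lie groups $G$ and $H$ act by isometries on closed Riemannian manifolds $M$ and $N$, respectively, with isometric orbit spaces. If $\pi_1(M)=0$ and $\htop(N)=0$, then $M$ is rationally elliptic.
\end{maintheorem}

As in \cite{KR23}, this is deduced from a statement about manifold submetries (cf.\ Section \ref{SS:submetries}).

\begin{maintheorem}\label{T:B}
Let $\pi_M:M\to X$ and $\pi_N:N\to X$ be manifold submetries from closed Riemannian manifolds with $\pi_1(M)=0$ and $\htop(N)=0$. Suppose that some component $L$ of some fiber of $\pi_M$ has finite fundamental group and rationally elliptic universal cover. Then $M$ is rationally elliptic.
\end{maintheorem}

\begin{remark}
In \cite{KR23} the hypothesis on $L$ is imposed on the generic fibers, which must also be connected. Here a single component of a single fiber, possibly a singular one, is enough. On the other hand, examples of Mendes, Minuzzo and Radeschi \cite{MMR25} show that $\htop(N)=0$ cannot be weakened to rational ellipticity of $N$.
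\end{remark}

For a connected manifold $Y$ with based loop space $\Omega Y$, put $\beta_k(Y)=\sum_{j\leq k}\dim H_j(\Omega Y;\Q)$. Let $n_T(L,q)$ be the number of geodesics $[0,1]\to M$ of length at most $T$ that leave $L$ orthogonally and end at $q$. The new ingredient is the inequality
\begin{equation}\label{eq:key}
\beta_k(M)\leq n_{Ck}(L,q)\,\beta_k(L),
\end{equation}
valid for almost every $q$, with a constant $C$ that depends on $M$ alone.

The closest earlier arguments \cite{GZ12,GWY19,KR23} first bound the homology of the whole space $\Omega(L,q)$ of paths from $L$ to $q$, and then pass to $M$. In \cite{KR23}, the first step requires that the homology of $\Omega(L,q)$ be represented by short paths. This is a relative form of a theorem of Gromov, known for simply connected $L$ from \cite{PP94}. Its extension to finite $\pi_1(L)$ in \cite{KR23} uses the stratification of a submetry, the nilpotency of principal leaves \cite{KR24}, a simplicial mapping cylinder, and a comparison of spectral sequences. The second step uses \cite[Theorem A.1]{GWY19}.

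We need none of these, because we never estimate the homology of $\Omega(L,q)$. Instead, we restrict the standard fibration $\Omega L\to\Omega M\to\Omega(L,q)$ to a sublevel set of the energy. The base then has at most $n_T(L,q)$ cells, while the total space still contains every short path from a fixed point of $L$ to $q$. Gromov's original theorem, for fixed endpoints, therefore gives \eqref{eq:key}. We do retain two earlier ideas: the comparison of geodesic counts in $M$ and $N$ from \cite{KR23}, and the passage from $G$ to $SU(n)$ from \cite{GWY19}.

Section \ref{S:prelim} states the background results, all of which predate \cite{KR23}. Section \ref{S:proof} proves \eqref{eq:key} and the two theorems.

\section{Preliminaries}\label{S:prelim}

The manifolds $M$ and $N$ are connected and their metrics are $C^\infty$. Homology has rational coefficients, and we write $b_{\leq k}(Y)=\sum_{j\leq k}\dim H_j(Y)$, so that $\beta_k(Y)=b_{\leq k}(\Omega Y)$.

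\subsection{Manifold submetries}\label{SS:submetries}

A map $\pi:M\to X$ onto a metric space is a \emph{submetry} if $\pi(B_r(p))=B_r(\pi(p))$ for all $p$ and $r$. It is a \emph{manifold submetry} if, in addition, its fibers are smooth, possibly disconnected, submanifolds. Orbit maps of isometric actions of compact Lie groups are examples. Vectors normal to a fiber are called \emph{horizontal}. For manifold submetries $\pi_M:M\to X$ and $\pi_N:N\to X$ from closed manifolds, the following facts hold.
\begin{enumerate}[label=(S\arabic*)]
\item A geodesic whose velocity is horizontal at one time has horizontal velocity at all times \cite[Proposition 12.5]{KL22}.
\item The regular points of $X$ form a non-empty open set $X^{\reg}$. It is a Riemannian manifold, and over it both maps are Riemannian submersions \cite{KL22}. (We use only that they are $C^1$ there.)
\item If $v\in TM$ and $v'\in TN$ are horizontal and $d\pi_M(v)=d\pi_N(v')$, then $\pi_M(\exp tv)=\pi_N(\exp tv')$ for all $t\geq0$ \cite[Lemma 12 and Proposition 14]{MR20}; see also \cite[Proposition 12.7]{KL22}.
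\end{enumerate}

\subsection{Entropy and ellipticity}

We write $\htop(N)$ for the topological entropy of the geodesic flow on the unit tangent bundle of $N$. It enters only through a standard consequence of Yomdin's theorem \cite[Theorem 3.27]{Pat99}: for every closed submanifold $L'$ of a closed Riemannian manifold $N$,
\begin{equation}\label{eq:entropy}
\limsup_{T\to\infty}\frac1T\log\int_N n_T(L',q')\,dq'\leq\htop(N).
\end{equation}

Ellipticity is detected by the \emph{rational dichotomy} \cite[\S33]{FHT01}. For a closed, simply connected manifold $Y$, the sequence $\beta_k(Y)$ is bounded by a polynomial in $k$ if $Y$ is rationally elliptic, and $\limsup_k\frac1k\log\beta_k(Y)>0$ otherwise.

\subsection{Path spaces}\label{SS:paths}

Let $L$ be a closed submanifold, possibly a point, of a closed Riemannian manifold $M$. Let $\Omega(L,q)$ be the space of continuous paths $\gamma:[0,1]\to M$ from $L$ to $q$. Let $\Omega^T(L,q)$ consist of those $W^{1,2}$-paths whose energy $\int_0^1|\gamma'|^2$ is less than $T^2$, with the $W^{1,2}$-topology.

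The \emph{focal points} of $L$ are the critical values of its normal exponential map. They form a null set by Sard's theorem. If $q$ is not a focal point, then the energy is a Morse function whose critical points are the geodesics normal to $L$. By Morse theory, $\Omega^T(L,q)$ is then homotopy equivalent to a CW complex with at most $n_T(L,q)<\infty$ cells (cf.\ \cite{BS58,Pal63}).

We also need the following classical theorem (cf.\ \cite[Chapter 5]{Pat99}).

\begin{theorem}[Gromov \cite{Gro78}]\label{T:Gromov}
For a closed, simply connected Riemannian manifold $M$, there is $C>0$ such that $H_j(\Omega^{Ck}(p,q))\to H_j(\Omega(p,q))$ is surjective for all $p,q\in M$, $k\geq1$ and $j\leq k$.
\end{theorem}

Since this is usually stated for length rather than energy, we recall the proof. It is Gromov's argument, phrased with Milnor's complex of polygons \cite{Mil56}. The need for the final reparametrization is pointed out in \cite[Appendix A]{AF08}.

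\begin{proof}
Triangulate $M$ smoothly with vertex set $V$, embed it in $\R^V$ by barycentric coordinates $(x_v)$, and base all loops at a vertex $o$. We use two self-maps of $M$, both homotopic to the identity relative to $o$.
\begin{itemize}
\item Since $\pi_1(M)=0$, homotopy extension and simplicial approximation give a piecewise linear map $f$ that sends the $1$-skeleton to $o$. Let $\lambda$ bound the Riemannian length of the $f$-image of any segment in a simplex.
\item Let $\delta=1/(2|V|)$. The map $g$ replaces each $x_v$ by $\max(x_v-\delta,0)$ and rescales the sum to $1$. If $\|x-y\|_\infty<\delta$, then $g(y)$ lies in the smallest simplex containing $x$.
\end{itemize}

Any class in $H_j(\Omega M)$, $j\leq k$, is carried by a family of loops parametrized by a finite complex of dimension at most $k$. Compose the loops with $g$. For $m$ large, each loop now maps each interval $[\frac{i-1}m,\frac im]$ into a simplex. Linear interpolation deforms the family into the space of polygons $(o=z_0,z_1,\dots,z_m=o)$ in which consecutive points share a simplex. This space is a subcomplex of the product cell complex $M^{m+1}$, so we may deform the family further into its $k$-skeleton. There, at most $k$ of the $z_i$ are not vertices, so at most $2k$ sides leave the $1$-skeleton of $M$. After composition with $f$, all loops have length at most $2k\lambda$.

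Adjoining shortest paths from $p$ to $o$ and from $o$ to $q$ is a homotopy equivalence $\Omega M\to\Omega(p,q)$. Hence every class in $H_j(\Omega(p,q))$ is carried by a compact family of paths of length at most $\ell=2k\lambda+2\operatorname{diam}M$. For $r$ large, deform each path to the inscribed broken geodesic with breaks at the times $i/r$. If its pieces have lengths $d_1,\dots,d_r$, reparametrize it to traverse the $i$-th piece in a time proportional to $d_i+1/r$. The resulting family is continuous in $W^{1,2}$ and has speed less than $\ell+1$. So $C=2\lambda+2\operatorname{diam}M+1$ works.
\end{proof}

\section{The proof of Theorem \ref{T:B}}\label{S:proof}

We start with a standard estimate. It requires no connectedness, and no assumption on how the fundamental group of the base acts on the homology of the fiber.

\begin{lemma}\label{L:cells}
Let $E\to B$ be a fibration whose fibers are all homotopy equivalent to $F$. If $B$ is homotopy equivalent to a CW complex with $n$ cells, then $b_{\leq k}(E)\leq n\,b_{\leq k}(F)$.
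\end{lemma}

\begin{proof}
After pulling back, we may assume that $B$ is the complex itself. Attach its cells one at a time, and let $E_i$ be the part of $E$ over the first $i$ cells. Suppose the $i$-th cell has dimension $d$. A fibration over a disk is fiber homotopically trivial, so excision gives
\[
H_j(E_i,E_{i-1})\cong H_j(D^d\times F,\partial D^d\times F)\cong H_{j-d}(F).
\]
The exact sequence of the pair yields $b_{\leq k}(E_i)\leq b_{\leq k}(E_{i-1})+b_{\leq k}(F)$, and the lemma follows by induction.
\end{proof}

\begin{proposition}\label{P:key}
Let $M$ be a closed, simply connected Riemannian manifold, and let $C$ be as in Theorem \ref{T:Gromov}. If $L\subseteq M$ is a closed, connected submanifold and $q$ is not a focal point of $L$, then
\[
\beta_k(M)\leq n_{Ck}(L,q)\,\beta_k(L)\qquad\text{for all }k\geq1.
\]
\end{proposition}

\begin{proof}
Fix $p\in L$ and put $T=Ck$. Let $PL$ be the space of continuous paths in $L$ that start at $p$, and define
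\[
E=\{(\alpha,\gamma)\in PL\times\Omega^T(L,q)\mid\alpha(1)=\gamma(0)\}.
\]
The projection $E\to\Omega^T(L,q)$ is a pullback of the path fibration $PL\to L$, so it is a fibration with fibers homotopy equivalent to $\Omega L$. By Morse theory and Lemma \ref{L:cells},
\[
b_{\leq k}(E)\leq n_T(L,q)\,\beta_k(L).
\]
Now let $c_p$ be the constant path at $p$, write $\star$ for concatenation, and consider the maps
\[
\Omega^T(p,q)\xrightarrow{\ \gamma\mapsto(c_p,\gamma)\ }E\xrightarrow{\ (\alpha,\gamma)\mapsto\alpha\star\gamma\ }\Omega(p,q)\simeq\Omega M.
\]
Their composition is homotopic to the inclusion, which is surjective on $H_j$ for $j\leq k$ by Theorem \ref{T:Gromov}. Hence the second map is surjective on $H_j$ as well, and $\beta_k(M)\leq b_{\leq k}(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Let $x=\pi_M(L)$, $L'=\pi_N^{-1}(x)$ and $N^{\reg}=\pi_N^{-1}(X^{\reg})$. We first compare geodesic counts, following \cite{KR23}. Suppose that $q\in M$ and $q'\in N$ lie over the same point $y\in X^{\reg}$. Reversing geodesics and using (S1), we have
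\[
n_T(\pi_M^{-1}(x),q)=\#\{v\in T_qM\text{ horizontal}\mid |v|\leq T,\ \pi_M(\exp v)=x\},
\]
and likewise in $N$. By (S2), the horizontal spaces at $q$ and $q'$ project isometrically onto $T_yX$. By (S3), the resulting isometry between them matches the two sets being counted. Thus
\begin{equation}\label{eq:transfer}
n_T(L,q)\leq n_T(\pi_M^{-1}(x),q)=n_T(L',q').
\end{equation}

The focal points of $L$ form a null set. By (S2) and Fubini's theorem, the $\pi_M$-fiber over almost every $y\in X^{\reg}$ contains a non-focal point $q$, and almost every $q'\in N^{\reg}$ lies over such a $y$. For these $q'$, Proposition \ref{P:key} and \eqref{eq:transfer} give $\beta_k(M)\leq\beta_k(L)\,n_{Ck}(L',q')$. Integrating over the non-empty open set $N^{\reg}$, we obtain
\begin{equation}\label{eq:final}
\operatorname{Vol}(N^{\reg})\,\beta_k(M)\leq\beta_k(L)\int_N n_{Ck}(L',q')\,dq'.
\end{equation}

Let $\tilde L$ be the universal cover of $L$. Each component of $\Omega L$ is homotopy equivalent to $\Omega\tilde L$, so $\beta_k(L)=|\pi_1(L)|\,\beta_k(\tilde L)$. Since $\tilde L$ is closed and rationally elliptic, this is bounded by a polynomial in $k$. Therefore \eqref{eq:final} and \eqref{eq:entropy} imply
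\[
\limsup_{k\to\infty}\frac1k\log\beta_k(M)\leq C\,\htop(N)=0.
\]
By the rational dichotomy, $M$ is rationally elliptic.
\end{proof}

Theorem \ref{T:A} follows by applying the next statement, also found in \cite{KR23}, to the map $N\to N/H\cong M/G$. The construction in the proof is that of \cite[Lemma 4.5]{GWY19}. We apply it to the identity component of $G$, which is possible because Theorem \ref{T:B} allows disconnected fibers.

\begin{proposition}
Let a compact Lie group $G$ act isometrically on a closed, simply connected Riemannian manifold $M$. If some closed Riemannian manifold $N$ with $\htop(N)=0$ admits a manifold submetry onto $M/G$, then $M$ is rationally elliptic.
\end{proposition}

\begin{proof}
Embed the identity component $G_0$ in $K=SU(n)$ for some $n$, and give $K$ a bi-invariant metric. Let $\hat M=(K\times M)/G_0$ be the Riemannian quotient by the free isometric action $g\cdot(a,p)=(ag^{-1},g\cdot p)$. Recall that a compact Lie group has only finitely many non-zero rational homotopy groups. The homotopy sequence of $G_0\to K\times M\to\hat M$ shows that $\hat M$ is simply connected and that $\pi_j(\hat M)\otimes\Q\cong\pi_j(M)\otimes\Q$ for large $j$. So it suffices to prove that $\hat M$ is rationally elliptic.

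The map $\hat M\to M/G$, $[a,p]\mapsto G\cdot p$, is a submetry, because both $K\times M\to\hat M$ and $K\times M\to M/G$ are. Its fibers are the submanifolds $(K\times G\cdot p)/G_0$. The component through $[e,p]$ is $K/S$, where $S=G_0\cap G_p$. It has finite fundamental group $S/S_0$, and its universal cover $K/S_0$ is rationally elliptic by the homotopy sequence of $S_0\to K\to K/S_0$. Hence Theorem \ref{T:B} applies to $\hat M$.
\end{proof}

\end{document}
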